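\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\yY}{\mathcal{Y}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gl}{\mathfrak{gl}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Algebraic hyperbolicity of symmetric powers of very general hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 32Q45, 14J70. Secondary: 14H51, 14J29}
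\keywords{Algebraic hyperbolicity, hypersurfaces, symmetric powers}

\begin{abstract}
We prove that the $m$th symmetric power of a very general surface of degree $d\geq 5$ in $\PP^3$ is algebraically hyperbolic if and only if $m\leq d-3$. In particular, the symmetric square of a very general quintic surface is algebraically hyperbolic. We also find the exact threshold for hypersurfaces of degree $d\geq 6n-6$ in $\PP^n$, which is approximately $d-\sqrt{6n}$. In the same ranges, every subvariety of the symmetric power is of general type.
\end{abstract}

\maketitle

\section{Introduction}
Let $Y$ be a complex projective variety with an ample class $H$. One calls $Y$ \emph{algebraically hyperbolic} if, for some $\epsilon>0$, the geometric genus of every integral curve $B\subset Y$ satisfies
$$2g(B)-2\geq \epsilon\, H\cdot B.$$
One calls $Y$ \emph{Brody hyperbolic} if every holomorphic map $\CC\to Y$ is constant. Demailly \cite{Demailly} and Lang \cite{Lang} predict the following.

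\begin{conjecture}\label{conj}
For a projective variety, Brody hyperbolicity, algebraic hyperbolicity, and the condition that all subvarieties are of general type are equivalent.
\end{conjecture}

The first condition implies the other two \cite{Demailly,QinTian}. The very general hypersurfaces that are algebraically hyperbolic have now been classified \cite{Clemens,Ein,Xu,Voisin,Pacienza,ClemensRan,Yeong}. The borderline cases of quintic surfaces and sextic threefolds are due to Coskun and Riedl \cite{CoskunRiedl} and to Lou and Zhao \cite{LouZhao}. Guo, Hou and Xie \cite{GHX} have announced that a general surface of degree $d\geq5$ is Brody hyperbolic.

Algebraic hyperbolicity of $X$ bounds the heights of the \emph{rational} points of $X$ over a function field in terms of the genus of the field. The same problem for \emph{algebraic} points of degree at most $m$ concerns the symmetric power $X^{(m)}$.

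\begin{question}\label{ques}
Let $X\subset\PP^n$ be a very general hypersurface of degree $d$. For which $m$ is $X^{(m)}$ algebraically hyperbolic?
\end{question}

For plane curves, see Debarre and Klassen \cite{DebarreKlassen}. For $n\geq3$, Cadorel, Campana and Rousseau \cite{CCR} prove that $X^{(m)}$ is Brody hyperbolic when
$$d\geq (2n-3)^5(2m^2+10n-11);$$
see also \cite{GarciaFritzPasten}. The bounds on gonality in \cite{LopezPirola,BDELU,BCFS} restrict the rational curves in $X^{(m)}$. We answer Question \ref{ques} for surfaces of every degree $d\geq 5$, and in higher dimension for $d\geq 6n-6$. Let $q_n$ be the least positive integer $q$ with
$$\binom{q+1}{2}\geq 3n-3.$$

\begin{theorem}\label{thm-main}
Let $X\subset\PP^n$ be a very general hypersurface of degree $d$. Assume that $n=3$ and $d\geq5$, or that $n\geq4$ and $d\geq 6n-6$. The following are equivalent.
\begin{enumerate}
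\item $X^{(m)}$ is algebraically hyperbolic.
\item Every subvariety of $X^{(m)}$ is of general type.
\item $X^{(m)}$ contains no rational curve.
\item $m\leq d-q_n$.
\end{enumerate}
\end{theorem}

Since $q_3=3$, the threshold for surfaces is $d-3$. The case $(n,d,m)=(3,5,1)$ is the hyperbolicity theorem of \cite{CoskunRiedl}. The hardest case is the next one.

\begin{corollary}
The symmetric square of a very general quintic surface in $\PP^3$ is algebraically hyperbolic. In particular, every map from a hyperelliptic or bielliptic curve to the surface is constant.
\end{corollary}

A curve $B\to X^{(m)}$ gives a cover $C\to B$ and a map $C\to X$. Deforming $X$ produces one-forms on $C$. Their traces form a tensor whose height is at most $2g(B)-2$. The proof consists in recovering the $m$ points from this tensor, up to finitely many choices, and in treating by other means the cases where this is impossible.

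The one-forms come from the method of Clemens, Ein and Voisin. Traces of forms, in the guise of the Cayley--Bacharach condition, underlie the gonality bounds cited above. Recovering points from a tensor by apolarity goes back to Sylvester. Our use of moving planes follows the scrolls of \cite{CoskunRiedl} and the plane scrolls of \cite{LouZhao} (see also \cite{Seo}).

\subsection*{Organization of the paper} In \S\ref{sec-prelim}, we discuss heights and normal bundles. In \S\ref{sec-trace}, we introduce traces and bound heights when $n\geq4$. We treat surfaces in \S\ref{sec-surf}, except for the symmetric square of the quintic, which occupies \S\ref{sec-quintic}. In \S\ref{sec-end}, we finish the proof of Theorem \ref{thm-main}.

\section{Preliminaries}\label{sec-prelim}
We work over $\CC$. Let $\PP^n$ be the space of lines in $V=\CC^{n+1}$ and let $S_a=\Sym^aV^*$. Throughout, $X$ is as in Theorem \ref{thm-main} and $F\in S_d$ is its equation. In particular, $X$ contains no lines. We use the same notation for a vector space or variety and for its extensions of scalars.

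\subsection*{Heights}
Let $B$ be a smooth connected projective curve. Set
$$K=\CC(B),\qquad \chi=\max(2g(B)-2,0).$$
A point $y\in\PP^N(\Kb)$ is a map $B'\to\PP^N$ from a finite cover of $B$. Its \emph{height} is $h(y)=\deg y^*\OO(1)/\deg(B'/B)$. The height of a linear subspace is that of its Pl\"ucker point. We say that an object is \emph{small} if its height is at most $c\chi$, where $c$ depends only on $X$, and not on $B$ or on the other data under consideration.

Give $X^{(m)}$ the ample class that pulls back to $\OO(1,\dots,1)$ on $X^m$. A map $B\to X^{(m)}$ is a Galois invariant cycle $x_1+\dots+x_m$ on $X(\Kb)$, and its degree is $\sum h(x_i)$. Hence the implication $(4)\Rightarrow(1)$ follows from the next theorem, which we prove in \S\S\ref{sec-trace}--\ref{sec-quintic}.

\begin{theorem}\label{thm-height}
Every point of $X(\Kb)$ of degree at most $d-q_n$ over $K$ is small.
\end{theorem}

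\begin{lemma}\label{lem-finite}
Let $Y\subset\PP^a\times\PP^b$ be a constructible set defined over $\CC$ with finite fibers over $\PP^a$. There is a constant $c$, depending only on $Y$, such that $h(y)\leq c\,h(s)$ for all $(s,y)\in Y(\Kb)$.
\end{lemma}
\begin{proof}
By Noetherian induction, we may assume that $Y$ is irreducible and replace it by a dense open subset. We may then assume that $y_0\neq0$ on $Y$ and that each $y_i/y_0$ is a root of a polynomial $\sum_j a_j(s)T^j$, where the $a_j$ are forms of a common degree $e$ and the leading one does not vanish on $Y$. By Gauss's lemma, $h(y_i/y_0)\leq e\,h(s)$.
\end{proof}

Thus anything that a fixed algebraic rule determines from small data, up to finitely many choices, is small. We use this without further comment. For example, a point of $X$ on a small line is small.

\begin{lemma}\label{lem-fibers}
Let $Y\subset\PP^N\times X^{(m)}$ be a closed subset whose fibers over $\PP^N$ are all Brody hyperbolic. If $(s,Z)\in Y(K)$ and $s$ is small, then $Z$ is small.
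\end{lemma}
\begin{proof}
Choose a finite map $T\to\PP^N$ from a product of $N$ curves of genus $2$, and let $\delta$ be the degree of its branch divisor. Finitely many translates of this divisor have empty intersection, so we may assume that it does not contain $s(B)$. The projective scheme $Y'=Y\times_{\PP^N}T$ is Brody hyperbolic. By Brody's theorem \cite[\S3.6]{Kobayashi}, the pullback of the Fubini--Study form by any holomorphic disc in $Y'$ is at most a fixed multiple of the Poincar\'e form. By Gauss--Bonnet, the degree of a nonconstant map $B'\to Y'$ is therefore at most a fixed multiple of $2g(B')-2$. Take for $B'$ the normalization of a component of $B\times_{\PP^N}T$, of degree $t$ over $B$. The lemma follows, since $2g(B')-2\leq t(\chi+\delta h(s))$.
\end{proof}

\subsection*{Normal bundles}
The next lemma is a form of the standard setup; compare \cite[\S2]{CoskunRiedl}. Let $P$ be a smooth projective $GL(V)$-variety and $M\subset S_d\otimes\OO_P$ an equivariant subbundle, with total space $\yY$. The fiber $Y\subset P$ of $\yY\to S_d$ over $F$ is smooth. For a nonconstant map $u:B\to Y$, let $N_u$ be the quotient of $u^*T_Y$ by the saturation of $T_B$. Then
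\begin{equation}\label{eq-adj}
2g(B)-2\geq \deg u^*K_Y+\deg N_u.
\end{equation}

\begin{lemma}\label{lem-normal}
There is a map $\phi:u^*T_{\yY}\to N_u$ that extends the projection from $u^*T_Y$ and kills the vector fields coming from $\gl(V)$. If $u(B)$ meets an open orbit in $P$, then its restriction to $u^*M=u^*T_{\yY/P}$ is generically surjective.
\end{lemma}
\begin{proof}
The triples $(F,B,u)$ are parameterized by countably many varieties. Stratify these so that each stratum is either smooth over $S_d$ or does not dominate it. Since $F$ is very general, $u$ belongs to a family whose base $T_0$ is smooth over $S_d$. Translating gives a family $\mathcal B\to\yY$ over $GL(V)\times T_0$. Since $X$ is smooth, the map $\gl(V)\to S_d$, $v\mapsto vF$, is injective. We may therefore choose a subspace of the tangent space to the base that contains $\gl(V)$ and maps isomorphically to $S_d$. Let $\mathcal T\subset T_{\mathcal B}|_B$ be its preimage. Then $u^*T_{\yY}/\mathcal T\cong u^*T_Y/T_B$, which gives $\phi$. Over an open orbit, $T_{\yY}$ is spanned by $M$ and $\gl(V)$.
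\end{proof}

When several maps are considered together, we put them in one family and use the same subspace for all of them.

For the universal hypersurface, $P=\PP^n$ and $M=M_d$ is the bundle of forms vanishing at a point. If $x=u(b)$ and $v\in\gl(V)$ satisfies $(vF)(x)=0$, then
\begin{equation}\label{eq-gl}
\phi_b(vF)=\pm\, v(x)\quad\text{in } (N_u)_b.
\end{equation}

Let $\ell$ be a line defined over $K$, of height $L$. It gives a sequence of bundles on $B$
$$0\to I_\ell(a)\to S_a\otimes\OO_B\to\Sym^aE\to0,$$
where $E$ is globally generated of rank $2$ and degree $L$. The following is the counting argument of \cite{ClemensRan}, refined as in \cite{CoskunRiedl}, with a line in place of a point.

\begin{lemma}\label{lem-count}
Let $\phi:I_\ell(d)\to N$ be a generically surjective map to a bundle of rank $\rho$. There are integers $0\leq s\leq\rho$ and $t\geq 2s-\rho$ and planes $\Pi_1,\dots,\Pi_t\supset\ell$, defined over $K$, such that
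$$\deg N\geq -sL+\sum_{i=1}^t h(\Pi_i).$$
If $\phi$ has rank at least $2$ on $P\cdot I_\ell(1)$ for some $P\in S_{d-1}$, then we may take $s<\rho$.
\end{lemma}
\begin{proof}
The subsheaves $P\cdot I_\ell(1)$ generate $I_\ell(d)$. Adding their images one at a time and saturating, we obtain a filtration of $N$ by subbundles in which each of the $s$ nonzero graded pieces receives a generically surjective map from $I_\ell(1)$. At least $2s-\rho$ pieces have rank one. The bundle $I_\ell(1)$ has degree $-L$ and its subsheaves have degree at most $0$, so each piece has degree at least $-L$. For a piece of rank one, the kernel consists of the linear forms vanishing on a plane $\Pi\supset\ell$, and it has degree $-h(\Pi)$. For the last assertion, start with the given $P$.
\end{proof}

\section{Traces and lines of high contact}\label{sec-trace}
Let $Z=\{x_1,\dots,x_m\}$ be the Galois orbit of a nonconstant point of $X(\Kb)$ of degree $m$. It corresponds to a connected cover $\pi:C\to B$ of degree $m$ and a nonconstant map $f:C\to X$. We represent the $x_i$ by conjugate vectors. Set
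$$k=d-2n+1.$$

The bundle $M_d(1)$ is generated by the sections $w\otimes w'P-w'\otimes wP$, with $w,w'\in S_1$ and $P\in S_{d-1}$. By Lemma \ref{lem-normal}, $\det N_f\otimes f^*\OO(n-2)$ has a nonzero section. Since $\det N_f\otimes f^*K_X\subset K_C$, we obtain a nonzero section $\omega$ of $K_C\otimes f^*\OO(-k)$. This is the bound of Clemens \cite{Clemens}. It shows that an integral curve of degree $e$ in $X$ satisfies $ke\leq 2g-2\leq e(e-3)$. Hence $X$ contains no curve of degree at most $k$, over $\CC$ or over $\Kb$.

The map $S_k\otimes\OO_B\to K_B$, $G\mapsto\operatorname{Tr}_\pi(G\omega)$, is given at the generic point by a tensor
\begin{equation}\label{eq-trace}
\sum_{i=1}^m c_i\,x_i^k,\qquad c_i\neq0.
\end{equation}
If this tensor is nonzero, its height is the degree of the image in $K_B$, so it is small.

\begin{lemma}\label{lem-apolar}
Let $\tau=\sum t_i\otimes x_i^k$ be small, where the $t_i$ lie in a fixed vector space. If the vectors $t_i\otimes x_i^{k-a}$ are linearly independent, then the space $I_Z(a)$ of forms of degree $a$ vanishing on $Z$ is small.
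\end{lemma}
\begin{proof}
The contraction of $\tau$ with $G\in S_a$ is $\sum G(x_i)\,t_i\otimes x_i^{k-a}$. It vanishes exactly when $G\in I_Z(a)$.
\end{proof}

The hypothesis of independence holds if all $t_i\neq0$ and $Z$ imposes independent conditions in degree $k-a$.

\begin{lemma}\label{lem-position}
If $Z$ is not collinear, it imposes independent conditions in degree $r=\lfloor m/2\rfloor$. If $Z$ is not coplanar, it does so in degree $r=\lceil m/2\rceil-1$.
\end{lemma}
\begin{proof}
A line containing more than $\lceil m/2\rceil$ points of $Z$ shares two points with each of its conjugates. It is then Galois invariant and contains $Z$. It follows that, in both cases, a subspace of $V/x_1$ of dimension $j$ contains at most $jr$ of the vectors $x_2,\dots,x_m$. By the matroid partition theorem \cite{Edmonds}, these vectors can be divided into $r$ sets that are independent in $V/x_1$. Each set lies on a hyperplane missing $x_1$.
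\end{proof}

Suppose that $q_n\leq q\leq d$. The pairs consisting of a plane and a point on it form a variety of dimension $3n-4<\binom{q+1}2$. Hence no plane section of $X$ has a point of multiplicity at least $q$.

\begin{proposition}\label{prop-contact}
Let $q_n\leq q\leq d$. If $x\in X(K)$ is small and $\ell$ is a line defined over $K$ that meets $X$ to order at least $q$ at $x$, then $\ell$ is small.
\end{proposition}
\begin{proof}
If $n=3$, then $\ell$ lies in the tangent cone of the tangent plane section at $x$, so there are at most two choices. Assume $n\geq4$, so that $q\geq4$. Set $L=h(\ell)$ and $H=h(x)$. We may assume $L>0$.

We first claim that every plane $\Pi\supset\ell$ defined over $K$ satisfies
\begin{equation}\label{eq-plane}
L\leq (q-1)h(\Pi)+dH.
\end{equation}
Regard $x\subset\ell\subset\Pi$ as subbundles of $V\otimes\OO_B$. Let $\mu<q$ be the multiplicity of $F|_\Pi$ at $x$. The leading term of $F|_\Pi$ is a nonzero section of $\Sym^\mu(\Pi/x)^*\otimes(x^*)^{d-\mu}$ that vanishes in the direction of $\ell$. Dividing by the equation of $\ell$ gives a nonzero map
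$$\Pi/\ell\to\Sym^{\mu-1}\Pi^*\otimes(x^*)^{d-\mu}.$$
The bundle $\Pi^*$ is globally generated, so its maximal slope is at most its degree $h(\Pi)$. Hence $L-h(\Pi)\leq(\mu-1)h(\Pi)+dH$, which proves \eqref{eq-plane}.

As in \cite{Voisin,Pacienza}, let $Y$ be the variety of pointed lines with contact of order at least $q$, and let $u=(x,\ell):B\to Y$. The variety of all pointed lines is homogeneous, and its canonical class has degree $-nL-2H$ on $B$. In it, $Y$ is the zero locus of a section of a bundle whose graded pieces have degrees $dH+j(L-2H)$ on $B$, for $0\leq j<q$. Therefore
$$\deg u^*K_Y\geq\left(\binom q2-n\right)L=(R+\eta-1)L,$$
where $R=2n-2-q$ is the rank of $N_u$ and $\eta=\binom{q+1}2-3n+3\geq0$.

The bundle $u^*M$ contains $I_\ell(d)$ with quotient $\Lambda\otimes\Sym^{d-q}E$, where $\Lambda$ is a line bundle of degree $q(L-H)$. The quotient of $N_u$ by the saturated image of $I_\ell(d)$ thus has degree at least $-RqH$. By \eqref{eq-adj}, Lemma \ref{lem-count} and \eqref{eq-plane}, for some $s\leq R$ and some constant $c$,
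$$\chi+cH\geq\left(R+\eta-1-s+\frac{\max(2s-R,0)}{q-1}\right)L.$$
It remains to check that the coefficient of $L$ is positive. This is clear if $s\leq R+\eta-2$. Otherwise $\eta\leq1$ and $s\geq R+\eta-1$. If $\eta=1$, then $s=R=(q^2-2q-2)/3>0$. If $\eta=0$, then $q\geq5$ and $R=q(q-2)/3\geq q$, while $s$ is $R-1$ or $R$. In each case the coefficient is positive.
\end{proof}

\begin{corollary}\label{cor-residual}
Suppose $2\leq m\leq d-q_n$ and $Z$ lies on a line $\ell$. If the points of the residual divisor $X\cdot\ell-Z$ are small, then $Z$ is small.
\end{corollary}
\begin{proof}
If the residual divisor has two distinct points, they determine $\ell$. Otherwise $\ell$ is small by Proposition \ref{prop-contact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-height} for $n\geq4$]
Here $m\leq d-4$ and $k\geq 2d/3-1$. Suppose $Z$ is not collinear, and set $a=k-\lfloor m/2\rfloor\geq d/6+1$. By Lemmas \ref{lem-apolar} and \ref{lem-position}, $I_Z(a)$ is small. A curve in $X$ has degree greater than $a$. Projecting it to a plane shows that the number of conditions it imposes in degree $a$ is at least
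$$\binom{a+2}{2}\geq\frac{(d+18)(d+12)}{72}>d-4\geq m.$$
Hence $I_Z(a)$ cuts out a finite subset of $X$, and $Z$ is small.

If $Z$ is collinear and $m\leq k$, then $I_Z(1)$ is small by Lemma \ref{lem-apolar}, and so is $Z$. Thus all points of degree at most $k$ are small. If $Z$ is collinear and $m>k$, then $d-m\leq 2n-2\leq k$, and Corollary \ref{cor-residual} applies.
\end{proof}

\section{Surfaces and their plane sections}\label{sec-surf}
In this section and the next, $n=3$ and $k=d-5$. By the Noether--Lefschetz theorem, every curve on $X$ is cut out by a surface. In particular, all plane sections are integral. We begin with a version of the theorem of Debarre and Klassen \cite{DebarreKlassen} for these possibly singular curves. The use of the divisor $D+D'$ below is taken from \cite{AbramovichHarris}.

\begin{proposition}\label{prop-planes}
For every plane section $\Gamma$ of $X$ and every $m\leq d-3$, the variety $\Gamma^{(m)}$ is Brody hyperbolic.
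\end{proposition}
\begin{proof}
Let $\widetilde\Gamma$ be the normalization, of genus $g=\binom{d-1}2-\delta$. Since planes move in three dimensions, the plane sections of $X$ avoid any given countable union of projectively invariant families of codimension at least $4$. Integral plane curves of genus $g$ have codimension at least $\delta$, and those that are not nodal have larger codimension \cite[\S3B]{HarrisMorrison}. So $\delta\leq3$. If $\delta=3$, then $\Gamma$ has three noncollinear nodes, and $\widetilde\Gamma$ is a very general member of a very ample system on the blowup of the plane at these points. Its Jacobian is then simple \cite{CvdG}.

Let $\Delta$ be the adjoint scheme of $\Gamma$, which has length $\delta$. Suppose a reduced divisor on the smooth locus of $\Gamma$ moves without base points on $\widetilde\Gamma$. By Riemann--Roch, a curve of degree at most $d-3$ that contains $\Delta$ and all but one point of the divisor also contains the last point. We will contradict this by exhibiting curves that miss only the point $p_1$.

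Let $p_1+\dots+p_j$ be a general member of a base point free pencil, with $2\leq j\leq d-3$. If $\delta\leq2$, take a line containing $\Delta$ and a line through each of $p_2,\dots,p_j$. If $\delta=3$, choose a node off the line $p_1p_2$. Take the line joining it to $p_2$, the line through the other two nodes, and lines through $p_3,\dots,p_j$. So there is no such pencil, and $\widetilde\Gamma^{(j)}$ embeds in the Jacobian for $j\leq d-3$.

After removing its constant part, an entire curve in $\Gamma^{(m)}$ lifts to some $\widetilde\Gamma^{(j)}$. By the Bloch--Ochiai theorem \cite[\S3.9]{Kobayashi}, it suffices to exclude nonconstant maps $A\to\widetilde\Gamma^{(j)}$, $a\mapsto D_a$, from an abelian variety. If $\delta=3$, this follows from simplicity, because $j<g$.

Assume $\delta\leq2$ and take $j$ minimal. Then the general $D_a$ is reduced and all its points move. Let $D=D_a=\sum p_i$ and $D'=D_{a'}=\sum p_i'$ for general $(a,a')$. Since $D+D'\sim D_{a+t}+D_{a'-t}$, the divisor $D+D'$ moves without base points.

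If $j\leq d-4$, take a line containing $\Delta$, a line through $p_1'$, and the lines $p_ip_i'$ for $i\geq2$.

Let $j=d-3\geq3$. If $p_1,p_2,p_3$ are not collinear, take the line $p_2p_3$, a conic containing $\Delta,p_1',p_2',p_3'$, and the lines $p_ip_i'$ for $i\geq4$. If $D$ lies on a line missing $\Delta$, take the line containing $D'$ and lines through $p_2,\dots,p_j$, the first two chosen so that their union contains $\Delta$. If $D$ lies on a line through a singular point, which is a double point, then the one remaining intersection with $\Gamma$ defines a nonconstant rational map $A\dashrightarrow\widetilde\Gamma$. This is impossible.

Finally, let $d=5$ and $j=2$. Then $\widetilde\Gamma$ is bielliptic \cite{HarrisSilverman}. The Castelnuovo--Severi inequality excludes $g=6$, by projection from a general point of $\Gamma$, and $g=5$, by projection from the singular point. Bielliptic curves of genus $4$ have $6$ moduli, and their plane quintic models are given by the systems $|K_{\widetilde\Gamma}-p|$. These models form a family of dimension at most $6+1+8=15$, hence of codimension at least $5$.
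\end{proof}

\begin{corollary}\label{cor-plane}
If $m\leq d-3$ and $Z$ lies in a small plane, then $Z$ is small.
\end{corollary}
\begin{proof}
If the plane is defined over $K$, apply Lemma \ref{lem-fibers} and Proposition \ref{prop-planes}. Otherwise, $Z$ lies on the small line in which it meets a conjugate plane.
\end{proof}

We now refine the tensor \eqref{eq-trace} by using all the generating sections of $M_d(1)$ at once. The map $\phi:f^*M_d\to N_f$ gives conjugate nonzero functionals $\lambda_i$ on the forms of degree $d$ vanishing at $x_i$. Define $\tau_i\in\bigwedge^2V\otimes S_{d-1}^*$ by
$$\tau_i(w,w';P)=\lambda_i\big((w(x_i)w'-w'(x_i)w)P\big).$$
Then $\tau_i\neq0$, and each bivector $\tau_i(P)$ lies in $x_i\wedge V$. The trace is a map $\bigwedge^2S_1\otimes S_{d-1}\otimes S_k\otimes\OO_B\to K_B$, given at the generic point by
$$\tau=\sum_{i=1}^m\tau_i\otimes x_i^k.$$
As before, $\tau$ is small if it is nonzero.

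\begin{proposition}\label{prop-generic}
If $m\leq d-4$, or if $m=d-3$ and $Z$ is not collinear, then $Z$ is small.
\end{proposition}
\begin{proof}
Any $m$ points impose independent conditions in degree $m-1$, and noncollinear ones do so in degree $m-2$. So the $x_i^k$ are independent. Hence $\tau\neq0$, and the span of the $\tau_i$ is small.

\emph{Suppose $Z$ is collinear.} If all the $\tau_i$ are proportional, then the vectors $z$ with $z\wedge\tau_1(P)=0$ for all $P$ form a small point or line containing $Z$. Otherwise, $2\leq m\leq k+1$. The $x_i^{k-1}$ satisfy at most one linear relation, and all of its coefficients are nonzero. So the $\tau_i\otimes x_i^{k-1}$ are independent, and the line spanned by $Z$ is small by Lemma \ref{lem-apolar}.

\emph{Suppose $Z$ spans a plane $\Pi$}, with equation $w$. The functionals $\mu_i=\lambda_i(w\,\cdot\,)$ on $S_{d-1}$ are conjugate, and the contraction of $\tau_i$ with $w$ is $\pm x_i\otimes\mu_i$. If the $\mu_i$ are nonzero, it follows that the $\tau_i\otimes x_i^{k-1}$ are independent, so $\Pi$ is small by Lemma \ref{lem-apolar}. If they are zero, then $\Pi$ is the least subspace of $V$ whose second exterior power contains all the $\tau_i(P)$, so it is again small. Now apply Corollary \ref{cor-plane}.

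\emph{Suppose $Z$ spans $\PP^3$.} By Lemmas \ref{lem-apolar} and \ref{lem-position}, $I_Z(a)$ is small for $a=k+1-\lceil m/2\rceil$. Since $k\geq m-2$, we have $(a+1)^2>m$ unless $(m,k)$ is $(4,2)$ or $(5,3)$. A reduced curve on $X$ that is not a plane section imposes at least $(a+1)^2$ conditions in degree $a<d$. So, outside these two cases, $I_Z(a)$ cuts out on $X$ a finite set and at most one plane section. That plane is Galois invariant, so it misses $Z$. The $x_i$ are therefore isolated points of this locus, and they are small.

If $(m,k)=(5,3)$, then the support of the linear relation among the $x_i$ is Galois invariant, so any four of them are independent. Contracting $\tau$ with a general constant vector gives a small cubic $\sum c_ix_i^3$ with all $c_i\neq0$. By Kruskal's theorem \cite{Kruskal}, such an expression as a sum of five cubes is unique, so the $x_i$ are small.

If $(m,k)=(4,2)$, then two general constant contractions give small nondegenerate quadrics $Q=\sum c_ix_i^2$ and $Q'=\sum c_i'x_i^2$. The eigenspace of $Q'Q^{-1}\in\operatorname{End}(V)$ that contains $x_i$ is spanned by the $x_j$ with $\tau_j$ proportional to $\tau_i$. A nonzero bivector is not divisible by three independent vectors. So $x_i$ lies in a small point or line.
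\end{proof}

It remains to treat collinear $Z$ with $m=d-3$. Let $\ell$ be the line, of height $L>0$, and let $Z'$ be the residual divisor, of degree $3$. If $d\geq7$, or if $Z'$ is not reduced, then the points of $Z'$ have degree at most $d-4$. We conclude by Proposition \ref{prop-generic} and Corollary \ref{cor-residual}.

So assume $d\in\{5,6\}$ and $Z'$ is reduced. Let $W$ parameterize the lines together with a decomposition of their intersection with $X$ into divisors of degrees $m$ and $3$. We have a map $u:B\to W$. Each divisor determines the other. Hence $W$ arises as in Lemma \ref{lem-normal} in two ways, with $P$ the variety of divisors of degree $m$, or of degree $3$, on a line. The two families $\yY$ agree over the surfaces without lines, and in both cases $u(B)$ meets the open orbit.

Let $\Lambda\subset\Sym^mE$ and $\Lambda'\subset\Sym^3E$ be the line subbundles spanned by the equations of $Z$ and $Z'$. Their product is trivialized by $F$. Set $\alpha=\deg\Lambda'=-\deg\Lambda$. Then
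$$e:=\deg f^*\OO(1)=mL+\alpha.$$
In the second description, $K_P$ has degree $-10L+4\alpha$ on $B$. The fourfold $W$ is the zero locus of a section of a bundle that pulls back to $\Sym^dE/(\Lambda'\otimes\Sym^mE)$, of degree $(3m+6)L-(m+1)\alpha$. Thus
$$\deg u^*K_W=(3m-4)L+(3-m)\alpha.$$
Both bundles $u^*M\subset u^*T_{\yY}$ contain $I_\ell(d)$, with quotients $\Lambda\otimes\Sym^3E$ and $\Lambda'\otimes\Sym^mE$. Let $N'\subset N_u$ be the saturation of $\phi(I_\ell(d))$, and let $\rho$ be its rank. Both quotients map generically onto $N_u/N'$, so \eqref{eq-adj} gives
\begin{equation}\label{eq-W}
\chi\geq(3m-4)L+(3-m)\alpha+\deg N'+(\rk N_u-\rho)|\alpha|.
\end{equation}
If $d=6$, then Lemma \ref{lem-count} gives $\chi\geq5L-3L$, so $Z$ is small. This proves Theorem \ref{thm-height} except when $(d,m)=(5,2)$.

\section{The symmetric square of the quintic}\label{sec-quintic}
We keep the notation of \eqref{eq-W}, with $d=5$ and $m=2$. Now $\tau=\tau_1+\tau_2$ is a linear map $S_4\to\bigwedge^2V$. Let $I$ be its kernel and $\Sigma$ its image. Both are small. Let $\GG\subset\PP(\bigwedge^2V)$ be the Grassmannian of lines, and let $x_i^\perp\subset S_1$ consist of the forms vanishing at $x_i$.

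\begin{proposition}\label{prop-regulus}
Either $Z$ is small, or $\ell$ lies on a small conic in $\GG$, defined over $K$, that is a ruling of a smooth quadric.
\end{proposition}
\begin{proof}
By Corollary \ref{cor-plane}, the first alternative holds as soon as $Z$ lies in a small line or plane.

\emph{Step 1: the case $\rho\leq2$.} By \eqref{eq-W}, $\chi\geq2L+\deg N'$. In Lemma \ref{lem-count}, either $s\leq1$ and $\ell$ is small, or $s=2$ and $\Pi_1$ is small.

Assume from now on that $\rho=3$. Near the generic point of $u(B)$, the variety $W$ is \'etale locally $X\times X$. The two projections induce a surjection from $N_u$ to the sum of the two normal lines of $f$, which sends $\phi(G)$ to $(\lambda_1(G),\lambda_2(G))$ for $G\in I_\ell(5)$. So $\lambda_1$ and $\lambda_2$ are independent on $I_\ell(5)$. For $z=ax_1+bx_2$, the condition $z\wedge\Sigma=0$ says that $a\lambda_2-b\lambda_1$ vanishes on $I_\ell(5)$. Therefore
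\begin{equation}\label{eq-nopoint}
z\wedge\Sigma\neq0\quad\text{for every point } z\in\ell.
\end{equation}

\emph{Step 2: the case $\dim\Sigma\geq3$.} The point $\ell\in\GG$ lies in the small linear space $\PP(\Sigma^\perp)$, which has dimension at most $2$. Here the orthogonal complement is taken for the wedge product. Consider a component of $\GG\cap\PP(\Sigma^\perp)$ through $\ell$. If it is a point, then $\ell$ is small. If it is a pencil of lines, or the set of all lines in a plane, then $\ell$ lies in a small plane. It is not the set of all lines through a point $z$, since then $\Sigma=z\wedge V$, contrary to \eqref{eq-nopoint}. The remaining possibility is a ruling of a smooth quadric.

Assume from now on that $\dim\Sigma\leq2$.

\emph{Step 3: a plane.} Suppose $\phi$ has rank at most one on every $P\cdot I_\ell(1)$. A linear space of maps of rank at most one has a common image or a common kernel. Since $\rho=3$, there is a common kernel, which is the equation of a plane $\Pi\supset\ell$. Then $\Sigma\subset\bigwedge^2\Pi$. Two lines in $\Pi$ meet, so \eqref{eq-nopoint} forces $\dim\Sigma=2$. Hence $\Sigma$ determines $\Pi$, and we are done.

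Otherwise we may take $s=2$ in Lemma \ref{lem-count}, and \eqref{eq-W} gives a plane $\Pi\supset\ell$ with
\begin{equation}\label{eq-alpha}
h(\Pi)\leq\chi-\alpha.
\end{equation}

\emph{Step 4: the case $\tau_1(I)\neq0$.} Regard $I$ as a subbundle of $S_4\otimes\OO_B$. The map
$$f^*M_1\otimes\pi^*I\to N_f,\qquad w\otimes P\mapsto\lambda_1(wP),$$
is nonzero. Let $w$ vanish on $\ell$, and choose $w'$ vanishing at $x_2$ but not at $x_1$. For $P\in I$ we have $0=\tau(w',w;P)=w'(x_1)\lambda_1(wP)$. The map therefore factors through $\big(f^*M_1/\pi^*I_\ell(1)\big)\otimes\pi^*I$. The first factor is a line bundle of degree $2L-e=-\alpha$, and every quotient of $\pi^*I$ has degree at least $-2h(I)$. So
$$2g(C)-2\geq e+\deg N_f\geq 2L-2h(I).$$
The cover $\pi$ is branched only at zeros of the discriminant of $Z$, which has degree $2L+2\alpha$. By Riemann--Hurwitz, $2\chi\geq-2\alpha-2h(I)$. With \eqref{eq-alpha}, this gives $h(\Pi)\leq2\chi+h(I)$, so $\Pi$ is small.

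\emph{Step 5: the case $\tau_1(I)=0$.} Suppose first that $\ker\tau_1\neq I$. Then $\dim\Sigma=2$, and $\tau_1,\tau_2$ have rank one. So $\Sigma$ is spanned by the Pl\"ucker points of two lines $\ell_1\ni x_1$ and $\ell_2\ni x_2$. If these lines meet, then $\Sigma$ determines the plane that they span. If they are skew, then they are the only points of $\GG\cap\PP(\Sigma)$, so they are small. Either way, $Z$ is small.

Suppose finally that $\ker\tau_1=I$. The pairing $\lambda_1(wP)$ between $x_1^\perp$ and $S_4/I$ has rank at most $2$. So $\lambda_1(wS_4)=0$ for some nonzero $w\in x_1^\perp$, and then $wS_3\subset I$. Thus the small space
$$\{w\in S_1: wS_3\subset I\}$$
is nonzero. It is defined over $K$, so it suffices to show that its elements vanish at $x_1$.

Suppose $wS_3\subset I$ and $w(x_1)\neq0$. Extend $\lambda_1$ to $S_5$ by $\lambda_1(w^5)=0$. Since $wS_4=\langle w^5\rangle+x_1^\perp\cdot wS_3$, we get $\lambda_1(wS_4)=0$. Let $J$ be the span of the partial derivatives of $F$. By \eqref{eq-gl}, $\lambda_1(x_1^\perp\cdot J)=0$. Hence $\lambda_1$ kills $S_1\cdot J=\gl(V)F$. This contradicts \eqref{eq-gl} for a vector field that is tangent to $X$, but not to $f(C)$, at $x_1$.
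\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-height}]
We first show that $X^{(2)}$ contains no curve of geometric genus at most one. For such a curve $\chi=0$, so small objects are constant. By \S\ref{sec-surf} and Proposition \ref{prop-regulus}, its generic cycle is an orbit of degree $2$ on $\Gamma=X\cap Q$, for a smooth quadric $Q$ defined over $\CC$. The curve $\Gamma$ is integral, since $Q$ contains no plane quintic. Its normalization is hyperelliptic or bielliptic \cite{HarrisSilverman}, and a ruling gives it a map of degree $5$ to $\PP^1$. By the Castelnuovo--Severi inequality, its genus $g$ is at most $6$.

On the other hand, the integral curves of geometric genus $g$ in $|\OO_Q(5)|=\PP^{35}$ form a family of dimension at most $-K_Q\cdot\Gamma+g-1=19+g$ \cite[\S3B]{HarrisMorrison}. Quadrics move in nine dimensions and $X$ is general, so $16-g\leq9$. This is a contradiction.

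Now consider the pairs consisting of a conic in $\GG$, possibly degenerate, and a cycle of degree $2$ contained in $X\cdot\ell$ for some line $\ell$ of the conic. They form a closed family over the Chow variety of conics. Its fibers are subsets of $X^{(2)}$ of dimension at most one, so they are Brody hyperbolic by what we just proved. Lemma \ref{lem-fibers} shows that $Z$ is small in the second case of Proposition \ref{prop-regulus} as well.
\end{proof}

\section{Rational curves and subvarieties of higher dimension}\label{sec-end}

\begin{proposition}\label{prop-rational}
If $m>d-q_n$, then $X^{(m)}$ contains a rational curve.
\end{proposition}
\begin{proof}
Let $q=q_n-1$. It suffices to find a plane section with a point of multiplicity at least $q$, since projection from that point has degree at most $d-q$ on each component. For $q=2$ this is clear, so assume $q\geq3$.

Let $\mathcal E$ be the bundle on $X$ whose fiber at $x$ consists of the $(q-1)$-jets of sections of $\OO(d)$ on the tangent hyperplane that vanish to order two at $x$. Its graded pieces are $(\Sym^j\Omega_X)(d)$ for $2\leq j<q$. It is ample, because $\Omega_X(2)$ is globally generated and $d>2q-2$. Let $\mathcal K\subset\mathcal E$ be the closed cone of jets that vanish on some plane through $x$. We must show that the section defined by $F$ meets $\mathcal K$. By the theorem of Fulton and Lazarsfeld \cite[\S8.2]{Lazarsfeld}, a section of an ample bundle meets every closed cone whose dimension is at least the rank. So it suffices to show that $\mathcal K$ has codimension at most $n-1$.

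A fiber of $\mathcal K$ consists of the tuples of forms of degrees $2,\dots,q-1$ on $\PP^{n-2}$ that vanish on a line. Set $D=\binom{q+1}2-3$. The fiber has the expected codimension $\max(D-2(n-3),0)\leq n-1$ if, for $N=n-3$, a general multiplication map
$$H^0(\OO_{\PP^1}(1))^{N}\to\bigoplus_{j=2}^{q-1}H^0(\OO_{\PP^1}(j))\cong\CC^D$$
has maximal rank. For $2N\geq D$, every such tuple on $\PP^{N+1}$ vanishes on a line \cite[Th\'eor\`eme 2.1]{DebarreManivel}, so the map is surjective by generic smoothness. For $N=\lceil D/2\rceil$ its kernel thus has dimension at most one. Omitting suitable summands gives an injective map for each smaller $N$.
\end{proof}

\begin{proposition}\label{prop-gentype}
If $m\leq d-q_n$, then every subvariety of $X^{(m)}$ is of general type.
\end{proposition}
\begin{proof}
We use induction on $m$. Let $T$ be a smooth projective model of a subvariety of positive dimension, on which the finitely many rational maps used below are morphisms. By Theorem \ref{thm-height}, $T$ is not uniruled, so $K_T$ is pseudoeffective \cite{BDPP}. By \cite{CampanaPaun}, every torsion-free quotient of a tensor power of $\Omega_T$ then has pseudoeffective determinant. In particular, $K_T-\psi^*K_{T'}$ is pseudoeffective for every surjection $\psi:T\to T'$ of smooth projective varieties.

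Let $B\to T$ be a general complete intersection of very ample divisors on a smooth variety mapping birationally to $T$. In this proof, set $\chi=K_T\cdot B$, and let the constant in the definition of ``small'' depend on $T$. By \cite{BDPP}, $K_T$ is big if the cycle parameterized by $T$ is small on all such curves $B$. By induction, points of degree less than $m$ over $\CC(T)$ give maps onto varieties of general type, so they are small. We may therefore assume that the generic cycle is a single orbit $Z$ of degree $m$. It remains one over $B$ by Bertini's theorem. Lemmas \ref{lem-finite}, \ref{lem-count} and \ref{lem-position} do not involve $\chi$. We replace the other inputs as follows.

\emph{Traces.} Suppose $Z$ sweeps out a subvariety of dimension $p$, and set $k'=k+p-1$. By Ein's theorem \cite{Ein}, the canonical bundle of a resolution of this subvariety has a nonzero section after twisting by $\OO(-k')$. Pulling back and taking traces gives a map $S_{k'}\otimes\OO_T\to\Omega^p_T$ of the form $\sum\omega_i\otimes x_i^{k'}$, with $\omega_i\neq0$. By \cite{CampanaPaun}, its image has degree at most a fixed multiple of $\chi$, so its kernel is small. The conclusion of Lemma \ref{lem-apolar} depends only on this kernel. Hence $I_Z(a)$ is small whenever $Z$ imposes independent conditions in degree $k'-a$.

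\emph{Normal bundles.} For a generically finite map $u:T\to Y$, let $N_u$ be the quotient of $u^*T_Y|_B$ by the saturation of $T_T|_B$. Then $\chi\geq\deg u^*K_Y|_B+\deg N_u$. Applying the proof of Lemma \ref{lem-normal} to $T\to Y$ and restricting to $B$ gives $\phi$. So \eqref{eq-W} holds. Proposition \ref{prop-contact} and Corollary \ref{cor-residual} also hold, since they use only $\rk N_u\leq R$.

For $n\geq4$, these are all the ingredients of the proof at the end of \S\ref{sec-trace}, so $Z$ is small.

Let $n=3$. For any integral curve $\Gamma\subset X$, Theorem \ref{thm-height} shows that $\widetilde\Gamma^{(m)}$ contains no rational curve and no abelian variety of positive dimension. It therefore embeds in the Jacobian, and its subvarieties are of general type by Ueno's theorem \cite[Theorem 10.9]{Ueno}. This settles the case $p=1$. It also shows that if $Z$ lies in a plane $\Pi$ defined over $\CC(T)$, then $K_T$ is big on the general fibers of $\Pi:T\to\PP^{3*}$. So $K_T+c\,\Pi^*\OO(1)$ is big for large $c$, and $Z$ is small whenever $\Pi$ is.

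Let $p=2$, so that $k'=d-4\geq m-1$. If $Z$ spans $\PP^3$, then $I_Z(a)$ is small for $a=\lfloor m/2\rfloor$. Since $(a+1)^2>m$, the points of $Z$ are isolated in the locus it cuts on $X$, as in Proposition \ref{prop-generic}. If $Z$ spans a plane, or is collinear with $m\leq d-4$, then $I_Z(1)$ is small. By Corollary \ref{cor-residual}, we are left with the situation of \eqref{eq-W}. For $d=6$ it gives $\chi\geq2L$.

For $d=5$, suppose first that $\dim T\geq3$. Then $\rk N_u\leq1$, and \eqref{eq-W} gives either $\chi\geq e$ or $\chi\geq e-L+h(\Pi)\geq h(\Pi)$ for a plane $\Pi\supset\ell$ defined over $\CC(T)$. Finally, a surface that is not of general type is covered by curves of genus at most one or is birational to an abelian surface. Neither can lie in an algebraically hyperbolic variety.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Theorem \ref{thm-height} and Proposition \ref{prop-gentype} show that (4) implies (1) and (2). Each of these implies (3), and (3) implies (4) by Proposition \ref{prop-rational}.
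\end{proof}

\begin{remark}
Theorem \ref{thm-main} shows that the two algebraic conditions in Conjecture \ref{conj} agree for these varieties. It does not prove that they are Brody hyperbolic. Unlike \cite{CoskunRiedl}, we obtain no explicit $\epsilon$, and Question \ref{ques} is not settled here for $n\geq4$ and $d<6n-6$. In view of (2), Lang's arithmetic conjecture \cite{Lang} predicts that $X$ has only finitely many points of degree at most $d-q_n$ over any finitely generated field of definition. By Proposition \ref{prop-rational}, this bound would be sharp.
\end{remark}

\end{document}
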